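\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\zo}{\{0,1\}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\Khr}{\operatorname{Khr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Warm}{\operatorname{Warm}}
\newcommand{\Piv}{\operatorname{Piv}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{Constant-depth circuit lower bounds from Khrapchenko's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Khrapchenko bound of a Boolean function measures how densely some set of its $1$-inputs is joined to some set of its $0$-inputs by edges of the hypercube. It is a lower bound on De Morgan formula size. Its spectral refinement, the spectral sensitivity, also bounds approximate degree and quantum query complexity from below.

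We show that a nearly quadratic Khrapchenko bound implies exponential lower bounds for circuits of every constant depth. For $\eps=30^{-d}$, a function computed by a depth-$d$ circuit of size $2^{n^{\eps}/4}$ has Khrapchenko bound $O(n^{2-\eps})$ and spectral sensitivity $O(n^{1-\eps/2})$. In contrast to earlier bounds based on sensitivity, the sensitive inputs may have arbitrarily small density in the cube. For CNF and DNF formulas of polynomial size we prove the optimal Khrapchenko bound $O(n\log n)$. Both proofs compare a random walk on the sensitive edges with its time reversal.
\end{abstract}

\section{Introduction}

A \emph{sensitive edge} of a function $f:\zo^n\to\zo$ is a pair of inputs at Hamming distance one on which $f$ takes different values. These edges form the \emph{sensitivity graph} of $f$. Many lower bounds, for formulas, circuits, polynomials and quantum algorithms, begin by locating a dense piece of this graph. We consider two measures of how dense such a piece can be.

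\paragraph{Khrapchenko's bound.}
For $A\subseteq f^{-1}(1)$ and $B\subseteq f^{-1}(0)$, let $E(A,B)$ be the set of hypercube edges between $A$ and $B$. Define
$$\Khr(f)=\max_{A,B}\frac{|E(A,B)|^2}{|A|\,|B|},$$
the largest possible product of the average degrees of the two sides. This is at most $n^2$. Khrapchenko~\cite{Khr71} proved that every De Morgan formula for $f$ has at least $\Khr(f)$ leaves, which gives quadratic lower bounds for parity and majority.

\paragraph{Spectral sensitivity.}
The spectral sensitivity $\lambda(f)$ is the spectral norm of the adjacency matrix of the sensitivity graph. It satisfies $\Khr(f)\le\lambda(f)^2$, and Koutsoupias~\cite{Kou93} showed that $\lambda(f)^2$ still bounds formula size from below. The same quantity appears in Huang's proof of the sensitivity conjecture~\cite{Hua19}. Aaronson et al.~\cite{ABKRT21} showed that it is at most a constant times the approximate degree.

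\medskip

Parity and majority are also the standard examples of functions outside $\AC$~\cite{FSS84,Ajt83,Has86}. Is this a consequence of their Khrapchenko bound alone? To our knowledge, the question goes back to Meir and Wigderson~\cite{MW19}, who derived depth-three lower bounds from high sensitivity on a sufficiently dense set of inputs. Density is needed in the other known arguments too. The bounds on the average sensitivity of $\AC$~\cite{LMN93,Bop97,Ros18} concern the uniform distribution, and top-down proofs~\cite{HJP95,GRSS23,Kor26} maintain sets of small entropy deficit. Khrapchenko's hypothesis provides nothing of the kind: a subgraph of the cube with all degrees $n/10$ can contain only a $2^{-\Omega(n)}$ fraction of the inputs. High sensitivity on so small a set is not in itself an obstacle for circuits. The CNF formula expressing $x_1=x_2,\ x_3=x_4,\ \dots$ has sensitivity $n$ on $2^{n/2}$ inputs.

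In this work, we answer the question affirmatively. Every function with Khrapchenko bound $n^{2-o(1)}$, or with spectral sensitivity $n^{1-o(1)}$, requires constant-depth circuits of size $2^{n^{\Omega(1)}}$.

There are two reasons for interest in such a statement. First, it is a criterion for hardness in $\AC$ that is entirely local. It asks only that each hard input have many hard neighbors, so it applies to promise problems on arbitrary subsets of the cube.

Second, it separates Khrapchenko's method from its close relatives, which do give nearly optimal bounds inside $\AC$. The surjectivity function has nearly linear quantum adversary bound and nearly quadratic formula size~\cite{BM12}. Filmus, Meir and Tal~\cite{FMT23} used it, together with a generalization of the adversary bound, to prove a nearly cubic formula lower bound for $\AC$. Approximate degree reaches $n^{1-\delta}$ for every $\delta>0$, already for DNF formulas~\cite{BT20,She22}. Our result shows that the restriction to edges of Hamming length one changes the picture.

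\subsection{Techniques}

We sketch the argument here and expand on it in Section~\ref{sec:ideas}. The proofs are in Sections~\ref{sec:general} and~\ref{sec:cnf}.

Suppose the sensitivity graph has a subgraph of minimum degree $n/\Lambda$, and run the stationary random walk on it. The value of $f$ changes at every step, while any given coordinate is flipped with probability at most $\Lambda/n$. We show, by induction on depth, that a small circuit cannot keep up with such a walk.

Consider an OR gate that is currently false, but that is likely to be switched on by the next step. Then many coordinates are pivotal for it, and a spectral argument shows that the walk will flip many of them in the near future. Each such flip switches on an input of the gate. By induction these inputs stay on, so the gate ends up true in a very robust way.

Now play the walk backwards. Starting from a robustly true gate, the reversed walk manages to switch off every true input. This needs a long sequence of coincidences and has exponentially small probability. But the walk is reversible, so the forward and backward events are equally likely. The situation we began with must therefore be exponentially rare, and we can take a union bound over the gates.

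\subsection{Our results in detail}

Circuits consist of unbounded fan-in AND and OR gates over literals, and their size is the number of gates. Logarithms are to base two. Table~\ref{tbl} lists the bounds for polynomial size.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Polynomial-size circuits & Previous upper bound & This work & Attained by an example\\ \hline
Depth $2$ & $n^2$ (trivial) & $O(n\log n)$ & $\Omega(n\log n)$\\ \hline
Constant depth $d\ge3$ & $n^2$ (trivial) & $O(n^{2-30^{-d}})$ & $\Omega(n\log^{d-1}n)$\\ \hline
\end{tabular}
\caption{The largest possible value of $\Khr(f)$. The example is an AND of parities on disjoint blocks.}
\label{tbl}
\end{table}

\paragraph{General depth.}
Nontrivial upper bounds on $\lambda(f)$ were available for formulas of small width, through sensitivity~\cite{LLS06}, and for circuits of subquadratic size, through quantum algorithms~\cite{CKK12,BKT21}. We know of none for arbitrary polynomial size. We prove the following.

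\begin{theorem*}
Fix $d\ge1$, let $\eps=30^{-d}$, and let $n$ be sufficiently large. If $f$ is computed by a depth-$d$ circuit of size at most $2^{n^\eps/4}$, then
$$\Khr(f)\le\lambda(f)^2\le 40\,n^{2-\eps}.$$
\end{theorem*}

This is restated as Theorem~\ref{thm:main}, which also gives an average-case form: in \emph{any} subgraph of the cube with minimum degree $\delta$, at most a $10n^{1-\eps}/\delta$ fraction of the edges are sensitive for $f$. The theorem allows the depth to grow with $n$, and so has the following consequence.

\begin{corollary}\label{cor:main}
Let $A,B\subseteq\zo^n$ be disjoint nonempty sets with $|E(A,B)|^2/(|A||B|)\ge n^{2-o(1)}$. Every constant-depth circuit that accepts $A$ and rejects $B$ has size $2^{n^{\Omega(1)}}$. If the ratio is at least $n^2/\log^{O(1)}n$, every such circuit of polynomial size has depth $\Omega(\log\log n)$.
\end{corollary}

\paragraph{CNF and DNF formulas.}
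At depth two, we determine the largest Khrapchenko bound up to a constant factor, without any restriction on width.

\begin{theorem*}
If $f$ is computed by a CNF or DNF formula with $M$ clauses or terms, then $\Khr(f)=O(n\log(nM))$.
\end{theorem*}

This is restated as Theorem~\ref{thm:cnf}. It is optimal for $n^2\le M\le 2^n$.

\subsection{Further discussion}

Our results leave the exact threshold open for $d\ge3$. One may expect that $\Khr(f)\le n\cdot O(\log(nM))^{d-1}$ for all circuits of depth $d$ and size $M$, so that every bound of the form $n^{1+\Omega(1)}$ would imply hardness. We prove this only for $d=2$. We have not optimized the constant $30$, but our induction loses a polynomial at every layer. For parity itself, the resulting size bound is much weaker than H{\aa}stad's~\cite{Has86}.

The notion of stability that we use is related to the local limits of H{\aa}stad, Jukna and Pudl\'ak~\cite{HJP95}, G\"o\"os et al.~\cite{GRSS23} and Korten~\cite{Kor26}. Our witness sequences are modeled on the canonical decision trees used to prove switching lemmas. Karde\c{s} and Rossman~\cite{KR26} study a different form of locality, in which the two players of a Karchmer--Wigderson game hold inputs at a fixed small distance.

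It is open whether some function in $\AC$ has approximate degree $n^{1-o(1)}$. Theorem~\ref{thm:main} shows that the spectral lower bound of~\cite{ABKRT21} cannot produce one.

\section{Technical ideas}\label{sec:ideas}

\subsection{Our lower bound framework}

Write $x\oplus T$ for the string obtained from $x$ by flipping the coordinates in $T$. We want to show that every gate is insensitive to small random sets of flips around a typical state of the walk.

As stated, this is false. A wide OR may depend on coordinates that the walk never touches, and these can all be pivotal. We therefore associate with each state $x$ a set of \emph{warm} coordinates, those that a long walk from $x$ has a fair chance of flipping. Two facts make this notion useful:
\begin{itemize}
\item A long walk is expected to flip many members of any large set of warm coordinates.
\item A short walk almost always flips only warm coordinates.
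\end{itemize}
The first holds by definition, and the second follows from reversibility. Each layer of the circuit uses a shorter walk than the layer below it.

\subsection{Passing through an OR gate}

We arrive at the right induction hypothesis in three steps.

\paragraph{First attempt.}
Suppose the gate is a clause, false at $x$, containing many warm coordinates. A walk of $L$ steps from $x$ has a fair chance of making $k$ of its literals true, for some large $k$. The reversed walk must then flip $k$ prescribed coordinates, which has probability at most $(L\Lambda/n)^k$. So a false clause almost never has many warm pivotal coordinates. It is tempting to use this statement as the induction hypothesis.

\paragraph{Second attempt.}
For an OR of arbitrary gates, the forward half of the argument survives: pivotal flips switch on inputs that remain on. The backward half does not. The pivotal coordinates of an input now change as the walk moves. Early steps may leave all the true inputs vulnerable to the same coordinate, and a single late step can then switch them all off. This costs the reversed walk only one coincidence.

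\paragraph{Third attempt.}
We need a description of the ways to change a gate that does not depend on the order of the flips. We use a \emph{cover}: a family of sets such that any set of warm flips that changes the gate contains a member of the family. We require the cover to be cheap, meaning that a random set is unlikely to contain a member. We also require cheap covers at every point $x\oplus T$ with $T$ small, whether or not the walk can visit that point.

The backward argument now goes through. Choose a true input of the gate. The reversed walk must flip a member of its cover. Apply just those flips, choose an input that is true at the resulting point, and repeat. Every round contributes a new, disjoint, unlikely set of flips.

This bounds the number of pivotal coordinates of the OR gate at all nearby points. To close the induction we turn that bound into a cover. We first show that the gate is constant on a random small subcube, and then apply the theorem of Park and Pham~\cite{PP24}.

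\subsection{The sharp bound at depth two}

For a CNF formula the first attempt suffices, and it can be carried out with no polynomial loss. If the two sides of the graph have degrees $a$ and $b$, a flipped bit survives for about $a$ steps. During this time a violated clause collects about $ab/n$ true literals. Time reversal then shows that $ab/n$ is at most logarithmic in the size of the formula.

\section{Circuits of general depth}\label{sec:general}

\subsection{Preliminaries}

We assume $n\ge2$. Flips compose by symmetric difference, so $x\oplus T\oplus U=x\oplus(T\triangle U)$.

\begin{definition}
A \emph{$\Lambda$-spread walk} is a Markov chain on a set $V\subseteq\zo^n$, with transition matrix $P$, such that:
\begin{itemize}
\item the chain is reversible with respect to a distribution $\pi$ of full support on $V$;
\item every step flips exactly one coordinate, and $P(x,y)\le q:=\Lambda/n$ for all $x,y$.
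\end{itemize}
\end{definition}

Let $X_0,X_1,\dots$ be the states of the walk, let $J_t$ be the coordinate flipped at step $t$, and let $R_L=\{J_1,\dots,J_L\}$. We write $\Pr_x$ for the walk started at $x$, and $\Pr$ for the walk with $X_0\sim\pi$. Under $\Pr$, the sequences $(X_0,\dots,X_L)$ and $(X_L,\dots,X_0)$ have the same distribution.

Given the past, each $J_t$ takes any particular value with probability at most $q$. Summing over the possible times of the flips gives, for all $x\in V$ and $W\subseteq[n]$,
\begin{equation}\label{eq:spread}
\Pr_x[W\subseteq R_L]\le(Lq)^{|W|}
\qquad\text{and}\qquad
\Pr_x\big[|R_L|<L\big]\le L^2q.
\end{equation}

\begin{definition}
Let $g:\zo^n\to\zo$, $y\in\zo^n$ and $H\subseteq[n]$. We say that $g$ is \emph{$p$-stable at $y$ on $H$} if there is a family $\W$ of nonempty subsets of $[n]$, called a \emph{cover}, such that:
\begin{itemize}
\item every $R\subseteq H$ with $g(y\oplus R)\ne g(y)$ contains a member of $\W$;
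\item $\sum_{W\in\W}p^{|W|}\le1/2$.
\end{itemize}
\end{definition}

Stability is preserved when we negate $g$, decrease $p$ or shrink $H$. Since the members of a cover are nonempty,
\begin{equation}\label{eq:cost}
\sum_{W\in\W}u^{|W|}\le\frac{u}{2p}\qquad\text{for }0\le u\le p.
\end{equation}

A \emph{$p$-random} subset of $H$ contains each element independently with probability $p$. We use two published results about such sets. Harris's inequality~\cite{Har60} says that an increasing event and a decreasing event are nonpositively correlated. The other is the Kahn--Kalai conjecture, in the following form.

\begin{theorem}[Park and Pham~\cite{PP24}]\label{thm:pp}
There is an absolute constant $K\ge1$ with the following property. Let $|H|\le n$, and let $\F$ be an increasing family of subsets of $H$. Suppose a $p$-random subset of $H$ belongs to $\F$ with probability less than $1/2$. Then there is a family $\W$ such that every member of $\F$ contains a member of $\W$, and
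$$\sum_{W\in\W}\Big(\frac{p}{K\log n}\Big)^{|W|}\le\frac12.$$
\end{theorem}

\subsection{The notion of a \emph{warm coordinate}}

\begin{definition}
For a positive integer $L$ divisible by $4$ and $\theta>0$, let
$$\Warm_{L,\theta}(x)=\Big\{j\in[n]:\ \sum_{t=1}^L\Pr_x[J_t=j]\ge\frac{\theta L}{n}\Big\}.$$
\end{definition}

\begin{claim}\label{clm:warm}
For every $1\le t\le L/2$, we have $\Pr[J_t\notin\Warm_{L,\theta}(X_0)]\le2\theta$.
\end{claim}

\begin{proof}
Call this probability $\eta$. Let $\phi_j(x)=\Pr_x[J_t=j]$ if $j\notin\Warm_{L,\theta}(x)$, and let $\phi_j(x)=0$ otherwise. Then $\eta=\sum_j\E_\pi\phi_j$.

Put $m=L/2$ and $Q=I+P+\dots+P^{m-1}$. By reversibility, $P$ is self-adjoint on $L^2(\pi)$, with eigenvalues in $[-1,1]$. Since $m$ is even, $1+\mu+\dots+\mu^{m-1}\ge0$ on this interval, so $Q$ is positive semidefinite. The constant functions have eigenvalue $m$. Using the Cauchy--Schwarz inequality, we get
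$$\sum_j\langle\phi_j,Q\phi_j\rangle_\pi\ \ge\ m\sum_j(\E_\pi\phi_j)^2\ \ge\ \frac{m\eta^2}{n}.$$
By the Markov property, $(Q\phi_j)(x)\le\sum_{u=0}^{m-1}\Pr_x[J_{t+u}=j]$. This is less than $\theta L/n$ whenever $\phi_j(x)>0$. The left side above is therefore at most $\eta\theta L/n$, which gives $\eta\le2\theta$.
\end{proof}

We can now state the induction hypothesis.

\begin{definition}\label{def:tame}
A collection $\G$ of Boolean functions is \emph{$N$-tame} for the walk if there are a set $\Omega\subseteq V$ and sets $H(x)\subseteq[n]$, for $x\in V$, such that:
\begin{enumerate}
\item[(a)] $\pi(V\setminus\Omega)\le1/N$;
\item[(b)] $\Pr[J_t\notin H(X_0)]\le1/N$ for all $1\le t\le N$;
\item[(c)] for all $x\in\Omega$, $g\in\G$ and $|T|\le N$, the function $g$ is $(N/n)$-stable at $x\oplus T$ on $H(x)$.
\end{enumerate}
\end{definition}

The next two subsections prove that tameness survives one layer of gates. Let $N_*=\max\{48,K\}$.

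\begin{claim}\label{clm:step}
Let $N$ be an even integer with $N\ge\max\{N_*,\Lambda,\log n\}$ and $N^{30}\le n/2$. Suppose $\G$ is $N^{30}$-tame for a $\Lambda$-spread walk. If we add to $\G$ at most $2^N$ functions, each an AND or an OR of members of $\G$, the resulting collection is $N$-tame.
\end{claim}

\subsection{Few warm coordinates are pivotal}

Fix the setting of Claim~\ref{clm:step}. Negation does not affect stability. We may therefore assume that $\G$ is closed under negation and that all the new functions are ORs.

Let $S=N^{30}$, and let $\Omega$ and $H(\cdot)$ witness that $\G$ is $S$-tame. Set
$$p_0=\frac Sn,\qquad L=N^{11},\qquad\theta=\frac1{4N},\qquad\beta=\frac1{8N^5},\qquad k=\beta L=\frac{N^6}8.$$
Note that $Lq/p_0=L\Lambda/S\le1/2$ and $N^4+k\le S$. Define
$$H'(x)=H(x)\cap\Warm_{L,\theta}(x).$$
By Claim~\ref{clm:warm}, for $t\le N$ we have $\Pr[J_t\notin H'(X_0)]\le1/S+2\theta\le1/N$. So $H'$ satisfies condition (b) with parameter $N$.

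For a new function $g$ and a set $T$, write
$$\Piv_{g,T}(x)=\{j\in H'(x):\ g(x\oplus T\oplus\{j\})=1\}.$$
We will show that this set is small whenever $g(x\oplus T)=0$, except on a small set of states $x$.

\subsubsection{Walking backwards}

Fix a new function $g$ and a set $T$ with $|T|\le N^4$. Call a pair $(z,R)$ a \emph{collapse} if:
\begin{itemize}
\item $z\in\Omega$ and $R\subseteq H(z)$;
\item $g(z\oplus T\oplus U)=1$ for every $U\subseteq R$ with $|U|<k$;
\item $g(z\oplus T\oplus R)=0$.
\end{itemize}

\begin{claim}\label{clm:collapse}
For every $z\in V$, we have $\Pr_z[(z,R_L)\text{ is a collapse}]\le2^{-k}$.
\end{claim}

\begin{proof}
We may assume $z\in\Omega$. For each $U\subseteq[n]$ with $|U|<k$ and $g(z\oplus T\oplus U)=1$, fix an input $c_U\in\G$ of $g$ that is true at $z\oplus T\oplus U$. Since $|T\triangle U|\le S$, this input is $p_0$-stable at that point on $H(z)$. Fix a corresponding cover $\W_U$. None of these choices depends on the walk.

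Suppose $(z,R)$ is a collapse. Start with $U_0=\emptyset$. Given $U_s\subseteq R$ with $|U_s|<k$, the function $c_{U_s}$ is true at $z\oplus T\oplus U_s$. It is false at $z\oplus T\oplus R$, since $g$ is false there. Hence $R\setminus U_s$ contains some $W_{s+1}\in\W_{U_s}$. Put $U_{s+1}=U_s\cup W_{s+1}$, and stop as soon as this set has at least $k$ elements.

Thus $R$ contains disjoint sets $W_1,\dots,W_m$ of total size at least $k$, where each $W_{s+1}$ belongs to the cover $\W_{W_1\cup\dots\cup W_s}$. By \eqref{eq:spread}, a fixed sequence of this kind lies in $R_L$ with probability at most
$$(Lq)^{\sum_s|W_s|}\le2^{-k}\prod_{s=1}^mp_0^{|W_s|}.$$
For each $m$, sum the product over $W_m$, then over $W_{m-1}$, and so on. The result is at most $2^{-m}$. Summing over $m\ge1$ proves the claim.
\end{proof}

\subsubsection{Walking forwards}

\begin{claim}\label{clm:pivotal}
There is a set $\Omega'\subseteq\Omega$ with $\pi(V\setminus\Omega')\le1/N$ such that, for every $x\in\Omega'$, every new function $g$ and every $T$ with $|T|\le N^4$,
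$$g(x\oplus T)=0\quad\Longrightarrow\quad|\Piv_{g,T}(x)|<n/N^4.$$
\end{claim}

\begin{proof}
Call a walk of length $L$ \emph{typical} if $X_L\in\Omega$ and $R_L\subseteq H(X_0)\cap H(X_L)$. By conditions (a) and (b) and time reversal, the stationary walk fails to be typical with probability at most $(2L+1)/S$. Let $\Omega_1$ consist of those $x\in\Omega$ from which the walk is typical with probability at least $1-\beta/6$. Markov's inequality gives
$$\pi(V\setminus\Omega_1)\le\frac1S+\frac{6(2L+1)}{\beta S}\le N^{-30}+144N^{-14}\le\frac1{2N}.$$

Fix $g$ and $T$. Call $x\in\Omega_1$ \emph{bad} if $g(x\oplus T)=0$ and $|\Piv_{g,T}(x)|\ge n/N^4$. Fix a bad $x$, and write $I=\Piv_{g,T}(x)$. For each $j\in I$, choose an input $c_j\in\G$ of $g$ that is true at $x\oplus T\oplus\{j\}$. Choose also a cover $\W_j$ showing that $c_j$ is $p_0$-stable at that point on $H(x)$.

Run the walk from $x$ for $L$ steps. Every member of $I$ is warm, so the expected number of steps with $J_t\in I$ is at least $(n/N^4)(\theta L/n)=2\beta L$. This number never exceeds $L$. Hence it is at least $k=\beta L$ with probability at least $\beta$. Each of the following three events has probability at most $\beta/6=N^{-5}/48$.
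\begin{enumerate}
\item The walk is not typical. Here we use $x\in\Omega_1$.
\item Some coordinate is flipped twice. By \eqref{eq:spread}, the probability is at most $L^2q\le N^{23}/n\le N^{-7}$.
\item For some $j\in I\cap R_L$, the set $R_L\setminus\{j\}$ contains a member of $\W_j$. By \eqref{eq:spread} and \eqref{eq:cost}, the probability is at most
$$\sum_{j\in I}\sum_{W\in\W_j}(Lq)^{1+|W|}\le nLq\cdot\frac{Lq}{2p_0}=\frac{(L\Lambda)^2}{2S}\le\frac{N^{-6}}2.$$
\end{enumerate}
So with probability at least $\beta/2$, none of these events occurs and $|I\cap R_L|\ge k$.

We claim that in this case $(z,R)=(X_L,R_L)$ is a collapse. Typicality gives $z\in\Omega$ and $R\subseteq H(z)$. No coordinate is flipped twice, so $z=x\oplus R$ and $g(z\oplus T\oplus R)=g(x\oplus T)=0$. Now let $U\subseteq R$ with $|U|<k$, and pick $j\in(I\cap R)\setminus U$. Then
$$z\oplus T\oplus U=(x\oplus T\oplus\{j\})\oplus\big(R\setminus(U\cup\{j\})\big).$$
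The last set lies in $H(x)$ and contains no member of $\W_j$. So $c_j$ is true at this point, and hence so is $g$.

Under the stationary walk, $(X_L,R_L)$ has the same distribution as $(X_0,R_L)$. Claim~\ref{clm:collapse} therefore gives
$$\pi(\text{bad states})\cdot\frac\beta2\ \le\ \Pr[(X_L,R_L)\text{ is a collapse}]\ \le\ 2^{-k}.$$
There are at most $2^N$ choices of $g$, and at most $(n+1)^{N^4}\le2^{2N^5}$ choices of $T$. Since $N\ge48$, the states that are bad for some choice have total measure at most
$$16N^5\cdot2^{N+2N^5-N^6/8}\le\frac1{2N}.$$
Remove them from $\Omega_1$ to obtain $\Omega'$.
\end{proof}

\subsection{From pivotal coordinates to stability}

\begin{proof}[Proof of Claim~\ref{clm:step}]
We have verified conditions (a) and (b) for $\Omega'$ and $H'$. Members of $\G$ satisfy (c) because $\Omega'\subseteq\Omega$, $H'(x)\subseteq H(x)$ and $N\le S$. It remains to consider a new function $g$ at a point $y=x\oplus T$, where $x\in\Omega'$ and $|T|\le N$.

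If $g(y)=1$, choose an input of $g$ that is true at $y$. Any set of flips that changes $g$ also changes this input, so its cover serves for $g$.

Suppose then that $g(y)=0$, and consider the increasing family
$$\F=\{Z\subseteq H'(x):\ g(y\oplus R)=1\text{ for some }R\subseteq Z\}.$$
Let $Z_s$ denote an $s$-random subset of $H'(x)$. Put $p=N^3/n$, $Z=Z_p$ and $m=N^4-N$. We bound $\Pr[Z\in\F]$ in three parts.

\medskip
\textbf{The set is large.} Markov's inequality gives $\Pr[|Z|>m]\le N^3/m\le2/N$.

\medskip
\textbf{The set is small and flipping all of it makes $g$ true.} Let $h(U)=1$ if $|U|\le m$ and $g(y\oplus U)=1$, and let $h(U)=0$ otherwise. Differentiating the product measure gives
$$\frac{d}{ds}\E\,h(Z_s)=\frac1{1-s}\,\E\sum_{j\in H'(x)\setminus Z_s}\big(h(Z_s\cup\{j\})-h(Z_s)\big).$$
A summand is positive only if $|Z_s|<m$, $g(y\oplus Z_s)=0$ and $j\in\Piv_{g,T\triangle Z_s}(x)$. In that case $|T\triangle Z_s|\le N^4$, so Claim~\ref{clm:pivotal} leaves fewer than $n/N^4$ such coordinates $j$. The derivative is thus at most $2n/N^4$ for $s\le p\le1/2$. Since $h(\emptyset)=0$, we obtain $\E\,h(Z)\le2pn/N^4=2/N$.

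\medskip
\textbf{The set is small and belongs to $\F$, but $g(y\oplus Z)=0$.} List, in a fixed order, all sets $U_1,U_2,\ldots\subseteq H'(x)$ with $h(U_i)=1$. Let $D_i$ be the event that $U_i$ is the first set on the list contained in $Z$. These events are disjoint, and in the present case one of them occurs.

For each $i$, choose an input of $g$ that is true at $y\oplus U_i$. Since $|T\triangle U_i|\le S$, this input is $p_0$-stable there on $H(x)$. Let $\W_i$ be a corresponding cover. If $D_i$ occurs and $g(y\oplus Z)=0$, then $Z\setminus U_i$ contains a member of $\W_i$.

Condition on $U_i\subseteq Z$. As an event about $Z\setminus U_i$, the event $D_i$ is decreasing, while containing a member of $\W_i$ is increasing. Harris's inequality and \eqref{eq:cost} yield
$$\Pr\big[g(y\oplus Z)=0\ \big|\ D_i\big]\le\sum_{W\in\W_i}p^{|W|}\le\frac p{2p_0}\le\frac1N$$
whenever $D_i$ has positive probability. So this case has probability at most $1/N$.

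\medskip
Altogether $\Pr[Z\in\F]\le5/N<1/2$. Apply Theorem~\ref{thm:pp}, and note that
$$\frac{p}{K\log n}=\frac{N^3}{Kn\log n}\ge\frac Nn.$$
We obtain a family $\W$ with $\sum_{W\in\W}(N/n)^{|W|}\le1/2$ such that every member of $\F$ contains a member of $\W$. The bound on the sum excludes the empty set from $\W$. Every $R\subseteq H'(x)$ with $g(y\oplus R)=1$ belongs to $\F$. Hence $g$ is $(N/n)$-stable at $y$ on $H'(x)$.
\end{proof}

\subsection{Lower bound for general depth}

Applying Claim~\ref{clm:step} once for each layer bounds the rate at which a circuit can change its value.

\begin{theorem}\label{thm:walk}
Let $f$ be computed by a circuit of depth $d$ and size $M$. Let $N$ be an even integer with $N\ge\max\{N_*,\Lambda,\log n,\log M\}$ and $N^{30^d}\le n/2$. Then every $\Lambda$-spread walk satisfies
$$\Pr[f(X_0)\ne f(X_1)]\le\frac{\Lambda+4}{2N}.$$
\end{theorem}

\begin{proof}
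Let $N_i=N^{30^{d-i}}$, and let $\G_i$ consist of the literals and the functions computed by gates of depth at most $i$. A literal on coordinate $j$ has the cover $\{\{j\}\}$ at every point. Since $N_0/n\le1/2$, the collection $\G_0$ is $N_0$-tame, with $\Omega=V$ and $H(x)=[n]$. By Claim~\ref{clm:step} and induction, $\G_i$ is $N_i$-tame for every $i\le d$.

Let $\Omega$ and $H(\cdot)$ witness that $\G_d$ is $N$-tame, and let $x\in\Omega$. A cover for $f$ at $x$ must contain the singleton $\{j\}$ for each sensitive coordinate $j\in H(x)$. There are therefore at most $n/(2N)$ such coordinates, and each is flipped with probability at most $\Lambda/n$. Adding the probabilities that $X_0\notin\Omega$ and that $J_1\notin H(X_0)$ gives the bound.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $\eps=30^{-d}$, and suppose $n^\eps\ge4N_*\log n$. Let $f$ be computed by a depth-$d$ circuit of size at most $2^{n^\eps/4}$. Then:
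\begin{enumerate}
\item In every subgraph of the hypercube with minimum degree $\delta\ge1$, at most a $10n^{1-\eps}/\delta$ fraction of the edges are sensitive for $f$.
\item $\Khr(f)\le\lambda(f)^2\le40\,n^{2-\eps}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N$ be the largest even integer that is at most $(n/2)^\eps$. Then $N\ge n^\eps/2-2\ge n^\eps/4$, so $N$ is at least $N_*$, $\log n$ and the logarithm of the circuit size.

For the first part, put $\Lambda=n/\delta\ge1$. If $\Lambda>n^\eps/4$, the claimed fraction exceeds $1$. Otherwise $\Lambda\le N$. The simple random walk on the subgraph is $\Lambda$-spread, and in stationarity its first step crosses a uniformly random edge. By Theorem~\ref{thm:walk}, the fraction of sensitive edges is at most
$$\frac{\Lambda+4}{2N}\le\frac{5\Lambda}{2N}\le\frac{10n^{1-\eps}}{\delta}.$$

For the second part we use a standard orientation argument (see, e.g.,~\cite{Hay06}). By the first part, every nonempty subgraph of the sensitivity graph has a vertex of degree at most $\Delta=10n^{1-\eps}$. Repeatedly delete such a vertex, directing its remaining edges away from it. This writes the adjacency matrix as $C+C^{\mathsf T}$, where $C$ is a $0/1$ matrix with row sums at most $\Delta$ and column sums at most $n$. Hence $\lambda(f)\le2\|C\|\le2\sqrt{\Delta n}$. Finally, evaluating the adjacency matrix on the indicator vectors of $A$ and $B$ gives $|E(A,B)|\le\lambda(f)\sqrt{|A||B|}$.
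\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A circuit separating $A$ from $B$ computes a function $f$ with $\Khr(f)\ge|E(A,B)|^2/(|A||B|)$. For constant $d$ and large $n$, this contradicts Theorem~\ref{thm:main} unless the size exceeds $2^{n^\eps/4}$. For the second statement, the theorem forces $n^{30^{-d}}\le\log^{O(1)}n$, and hence $d=\Omega(\log\log n)$.
\end{proof}

\section{CNF and DNF formulas}\label{sec:cnf}

At depth two, we keep track of the degrees of the two sides separately.

\subsection{Preliminaries}

\begin{claim}\label{clm:layers}
Let $f$ be nonconstant. After negating some input variables, the sensitivity graph of $f$ has a nonempty subgraph, with sides $A'\subseteq f^{-1}(1)$ and $B'\subseteq f^{-1}(0)$, such that:
\begin{itemize}
\item every edge from $B'$ to $A'$ changes a $0$ to a $1$;
\item the minimum degrees $a$ of $A'$ and $b$ of $B'$ satisfy $ab\ge\Khr(f)/16$.
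\end{itemize}
\end{claim}

\begin{proof}
Let $A$ and $B$ attain $\Khr(f)$, and let $e=|E(A,B)|$. Negate each variable independently with probability $1/2$. Each edge then has the required orientation with probability $1/2$, so for some choice at least $e/2$ edges do. Keep only these. Repeatedly delete vertices of $A$ with degree below $e/(4|A|)$ and vertices of $B$ with degree below $e/(4|B|)$. Fewer than $e/2$ edges are deleted, and the remaining graph has the stated properties.
\end{proof}

\subsection{Lower bound for CNF and DNF formulas}

\begin{theorem}\label{thm:cnf}
If a nonconstant function $f$ is computed by a CNF formula with $M$ clauses or a DNF formula with $M$ terms, then
$$\Khr(f)\le192\,n\log(4nM).$$
\end{theorem}

\begin{proof}
Negating $f$ does not change $\Khr(f)$, so assume the formula is a CNF. Take the subgraph from Claim~\ref{clm:layers}. It suffices to show $ab\le12n\log(4nM)$. This is clear if $a=1$. Otherwise put $m=\lfloor a/2\rfloor\ge a/3$.

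Run the simple random walk on the subgraph for $2m$ steps, starting at a vertex of $B'$ chosen with probability proportional to its degree. Let $Y_0,\dots,Y_m$ be the successive states in $B'$. The whole path is reversible in distribution. Each step out of $B'$ turns a bit on. Each step out of $A'$ turns a bit off, and chooses any given bit with probability at most $1/a$. The two-step transition operator $Q$ on $B'$ is the product of a one-step operator and its adjoint, so it is positive semidefinite.

For $y\in B'$, let $I(y)$ be the set of directions of the edges at $y$, and fix a clause $C(y)$ that is false at $y$. Each neighbor of $y$ satisfies this clause. Hence $C(y)$ contains the positive literal $x_j$ for every $j\in I(y)$. Let $h_j(y)$ be the probability that the step out of $y$ flips $j$. Then $\mathbf 1[j\in I(y)]\ge b\,h_j(y)$.

Let $Z$ be the number of coordinates $j\in I(Y_0)$ that equal $1$ in $Y_m$. Once a bit is turned on, it stays on until the end with conditional probability at least $1-m/a\ge1/2$. Splitting according to the last time at which $j$ is turned on, we get
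$$\E Z\ \ge\ \frac b2\sum_{u=0}^{m-1}\sum_{j=1}^n\langle h_j,Q^uh_j\rangle\ \ge\ \frac{bm}2\sum_{j=1}^n(\E h_j)^2\ \ge\ \frac{bm}{2n}.$$
Here inner products and means are with respect to the distribution of $Y_0$, and the last step uses $\sum_j\E h_j=1$. Put $k=bm/(4n)$. Since $Z\le m$, it follows that $\Pr[Z\ge k]\ge k/m\ge1/(4n)$.

When $Z\ge k$, some clause is false at $Y_0$ and has at least $k$ true positive literals at $Y_m$. By time reversal, with probability at least $1/(4n)$ some clause has at least $k$ true positive literals at $Y_0$ and is false at $Y_m$.

Fix a clause and a value of $Y_0$ at which it has that many true positive literals, and choose $\lceil k\rceil$ of them. For the clause to become false, each must be turned off in one of the $m$ steps out of $A'$. This has probability at most $(m/a)^{\lceil k\rceil}\le2^{-k}$. A union bound over clauses gives $1/(4n)\le M2^{-k}$. Therefore $ab/(12n)\le k\le\log(4nM)$.
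\end{proof}

Finally, we verify the examples in Table~\ref{tbl}. Form $\lfloor n/w\rfloor$ disjoint blocks of $w$ variables, and let $f$ accept when every block has even parity. Let $A=f^{-1}(1)$, and let $B$ consist of the inputs with exactly one odd block. The two sides have degrees $w\lfloor n/w\rfloor$ and $w$, so $\Khr(f)\ge nw/2$.

This function has a CNF formula with at most $n2^w$ clauses. Taking $w=\lfloor\log(M/n)\rfloor$ shows that Theorem~\ref{thm:cnf} is optimal up to a constant factor for $n^2\le M\le2^n$. For $w=\lfloor\log n\rfloor^{d-1}$, the standard circuits for parity give $f$ a polynomial-size circuit of depth $d$.

\begin{thebibliography}{ABKRT21}

\bibitem[ABKRT21]{ABKRT21} S. Aaronson, S. Ben-David, R. Kothari, S. Rao, and A. Tal. Degree vs.\ approximate degree and quantum implications of Huang's sensitivity theorem. In \emph{STOC}, 2021.

\bibitem[Ajt83]{Ajt83} M. Ajtai. $\Sigma^1_1$-formulae on finite structures. \emph{Annals of Pure and Applied Logic}, 24, 1983.

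\bibitem[BKT21]{BKT21} M. Bun, R. Kothari, and J. Thaler. Quantum algorithms and approximating polynomials for composed functions with shared inputs. \emph{Quantum}, 5, 2021.

\bibitem[BM12]{BM12} P. Beame and W. Machmouchi. The quantum query complexity of $\AC$. \emph{Quantum Information and Computation}, 12, 2012.

\bibitem[Bop97]{Bop97} R. Boppana. The average sensitivity of bounded-depth circuits. \emph{Information Processing Letters}, 63(5), 1997.

\bibitem[BT20]{BT20} M. Bun and J. Thaler. A nearly optimal lower bound on the approximate degree of $\AC$. \emph{SIAM Journal on Computing}, 49(4), 2020.

\bibitem[CKK12]{CKK12} A. Childs, S. Kimmel, and R. Kothari. The quantum query complexity of read-many formulas. In \emph{ESA}, 2012.

\bibitem[FMT23]{FMT23} Y. Filmus, O. Meir, and A. Tal. Shrinkage under random projections, and cubic formula lower bounds for $\AC$. \emph{Theory of Computing}, 19(7), 2023.

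\bibitem[FSS84]{FSS84} M. Furst, J. Saxe, and M. Sipser. Parity, circuits, and the polynomial-time hierarchy. \emph{Mathematical Systems Theory}, 17, 1984.

\bibitem[GRSS23]{GRSS23} M. G\"o\"os, A. Riazanov, A. Sofronova, and D. Sokolov. Top-down lower bounds for depth-four circuits. In \emph{FOCS}, 2023.

\bibitem[Har60]{Har60} T. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proceedings of the Cambridge Philosophical Society}, 56, 1960.

\bibitem[H{\aa}s86]{Has86} J. H{\aa}stad. Almost optimal lower bounds for small depth circuits. In \emph{STOC}, 1986.

\bibitem[Hay06]{Hay06} T. Hayes. A simple condition implying rapid mixing of single-site dynamics on spin systems. In \emph{FOCS}, 2006.

\bibitem[HJP95]{HJP95} J. H{\aa}stad, S. Jukna, and P. Pudl\'ak. Top-down lower bounds for depth-three circuits. \emph{Computational Complexity}, 5, 1995.

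\bibitem[Hua19]{Hua19} H. Huang. Induced subgraphs of hypercubes and a proof of the sensitivity conjecture. \emph{Annals of Mathematics}, 190(3), 2019.

\bibitem[Khr71]{Khr71} V. Khrapchenko. A method of determining lower bounds for the complexity of $\Pi$-schemes. \emph{Mathematical Notes}, 10, 1971.

\bibitem[Kor26]{Kor26} O. Korten. Top-down lower bounds for all depths. arXiv:2609.38677, 2026.

\bibitem[Kou93]{Kou93} E. Koutsoupias. Improvements on Khrapchenko's theorem. \emph{Theoretical Computer Science}, 116(2), 1993.

\bibitem[KR26]{KR26} G. Karde\c{s} and B. Rossman. On top-down and local lower bounds for $\AC$ circuits. arXiv:2609.01759, 2026.

\bibitem[LLS06]{LLS06} S. Laplante, T. Lee, and M. Szegedy. The quantum adversary method and classical formula size lower bounds. \emph{Computational Complexity}, 15, 2006.

\bibitem[LMN93]{LMN93} N. Linial, Y. Mansour, and N. Nisan. Constant depth circuits, Fourier transform, and learnability. \emph{Journal of the ACM}, 40(3), 1993.

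\bibitem[MW19]{MW19} O. Meir and A. Wigderson. Prediction from partial information and hindsight, with application to circuit lower bounds. \emph{Computational Complexity}, 28, 2019.

\bibitem[PP24]{PP24} J. Park and H. T. Pham. A proof of the Kahn--Kalai conjecture. \emph{Journal of the American Mathematical Society}, 37, 2024.

\bibitem[Ros18]{Ros18} B. Rossman. The average sensitivity of bounded-depth formulas. \emph{Computational Complexity}, 27, 2018.

\bibitem[She22]{She22} A. Sherstov. The approximate degree of DNF and CNF formulas. In \emph{STOC}, 2022.

\end{thebibliography}

\end{document}
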